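\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\renewcommand\vec{\bm}
\newcommand{\n}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Polynomial images of sets with few products]{An elementary proof of an Elekes--R\'{o}nyai theorem for sets with few products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call $F \in \C[x_1,\dots,x_n]$ degenerate if it is a polynomial in $n-1$ monomials with rational exponents. Mudgal proved that if $F$ is non-degenerate of degree $d$ and a finite set $A \subseteq \C$ satisfies $|A\cdot A| \leq K|A|$, then $F(A,\dots,A)$ has $|A|^n$ elements up to a factor quasipolynomial in $K$. We give a short proof of this theorem in the stronger form
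\[ |F(A,\dots,A)| \geq |A|^n (2K)^{-O_{d,n}(1)}. \]
Earlier proofs need both a Freiman type inverse theorem and the subspace theorem. Ours needs neither, and rests on the Pl\"{u}nnecke--Ruzsa inequality, the Schwartz--Zippel lemma and the product formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $F \in \C[x_1,\dots,x_n]$ be a polynomial of degree $d \geq 1$ and let $A \subseteq \C$ be a finite set. Our subject is the size of the image
\[ F(A,\dots,A) = \{ F(\vec{a}) : \vec{a} \in A^n \}, \]
which always lies between $|A|/d$ and $|A|^n$. For two real variables, Elekes and R\'{o}nyai \cite{ER2000} showed that the image has superlinear size unless $F$ has a special additive or multiplicative form. To approach the upper bound one must assume something about $A$. Indeed, if $F$ has integer coefficients and $A = \{1,\dots,N\}$, then the image has $O_F(N^d)$ elements, however many variables there are.

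The sum-product phenomenon suggests assuming that the product set is small, say $|A \cdot A| \leq K|A|$. Under this hypothesis, the bound $|F(A,\dots,A)| \gg_{d,n,K} |A|^n$ was obtained by Chang \cite{Ch2003} for sums of integers, by Hanson, Roche-Newton and Zhelezov \cite{HRNZ2019} for products of shifted rationals, and by Pohoata \cite{Po2020} for real polynomials in two variables that are not polynomials in a single monomial.

Mudgal \cite{Mu2024} identified all polynomials with this property. Following him, we call $F$ \emph{degenerate} if
\[ F = P(\vec{x}^{\vec{v}_1}, \dots, \vec{x}^{\vec{v}_{n-1}}) \quad \text{with} \quad P \in \C[y_1,\dots,y_{n-1}] \ \text{ and } \ \vec{v}_1,\dots,\vec{v}_{n-1} \in \Q^n, \]
and \emph{non-degenerate} otherwise. He showed that a degenerate $F$ takes $O_{F,K}(|A|^{n-1})$ values on $A^n$, and his main theorem \cite[Theorem 1.1]{Mu2024} states that a non-degenerate $F$ satisfies
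\begin{equation} \label{old}
|F(A,\dots,A)| \gg_{d,n} |A|^n \, 2^{-O_{d,n}((\log 2K)^{3+o(1)})}.
\end{equation}
We give an elementary proof of the following result, which contains \eqref{old}.

\begin{theorem} \label{main}
For all $d,n \in \N$ there is $C = C(d,n)>0$ with the following property. If $F \in \C[x_1,\dots,x_n]$ is non-degenerate of degree $d$, and $A \subseteq \C$ is a finite, non-empty set with $|A\cdot A| \leq K|A|$, then
\[ |F(A,\dots,A)| \geq \frac{|A|^n}{(2K)^{C}}. \]
\end{theorem}

The polynomial dependence on $K$ is known. For real sets, Mudgal \cite[\S 6]{Mu2024} derived it from the weak polynomial Freiman--Ruzsa conjecture, which Gowers, Green, Manners and Tao \cite{GGMT2025} then proved. Harrison, Mudgal and Schmidt \cite[Theorem 1.8]{HMS2026} obtained it over $\C$, as part of a theorem on algebraic groups. Our contribution is the proof.

These earlier arguments follow a route that goes back to Chang \cite{Ch2006} and has two deep steps. An inverse theorem, from \cite{Sa2013} or \cite{GGMT2025}, places a large part of $A$ in a multiplicative group of small rank. The solutions of linear equations in that group are then counted by the bounds of \cite{ESS2002, AV2009}, which depend on the quantitative subspace theorem. We dispense with both steps, by means of two observations.

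The first is that small doubling can be used directly, with no mention of rank. If a set of points is well separated with respect to the Weil height, then, for a large integer $q$, many products $y_1 y_2^{q} \cdots y_m^{q^{m-1}}$ of its points are distinct, just as expansions in base $q$ are. In a set with few products, a separated set must therefore be small. This covers the solutions of a linear equation by $K^{O(1)}|A|^{\delta}$ small balls, and a single determinant handles each ball.

The second is that the factor $|A|^{\delta}$, which the subspace theorem would remove, does no harm. We use it only to bound the number of hypersurfaces to be deleted from $A^n$, and each of these contains $O_d(|A|^{n-1})$ points of $A^n$. The outcome is the following statement, from which Theorem \ref{main} follows at once.

\begin{theorem} \label{fib}
Let $\delta>0$, let $F \in \C[x_1,\dots,x_n]$ be non-degenerate of degree $d$, and let $A \subseteq \C^{\times}$ be a finite, non-empty set with $|A\cdot A| \leq K|A|$. Then there is $\G \subseteq A^n$ with
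\[ |A^n \setminus \G| \leq (2K)^{O_{d,n,\delta}(1)} |A|^{n-1+\delta} \]
on which $F$ takes each value $O_{d,n}(1)$ times.
\end{theorem}

For comparison, \cite[Theorem 1.3]{Mu2024} has the smaller exceptional set $O_{d,n}(|A|^{n-1})$ and the larger fibres $2^{O_{d,n}(K)}$. We do not reprove that result.

Several of our ingredients are borrowed, although we prove them in the form we need. From \cite{Mu2024} we take the linear algebra of \S2 and the idea of deleting the zeros of auxiliary polynomials. Specialising to a number field, covering the solutions by balls for the height, and eliminating one variable at a time are standard in the study of unit equations \cite{BS1996, ESS2002}, where the balls are counted using the rank. Lemma \ref{frob} is a version of Mann's theorem \cite{Ma1965} for points of small height. Its proof uses a congruence in the manner of Dobrowolski \cite{Do1979}, and combining such congruences with a determinant is an idea from the work of Bombieri--Zannier \cite{BZ1995} and Schmidt \cite{Sc1996}. Lemma \ref{net} is in the spirit of the familiar bounds for dissociated subsets of sets with small doubling, as in \cite{Sa2010}.

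The paper is arranged as follows. In \S2 we isolate the one consequence of non-degeneracy that we use, and in \S3 we state the textbook results that we quote. Linear equations are treated in \S4, and the two theorems are deduced in \S5.

\textbf{Notation.} Both $X \ll_z Y$ and $X = O_z(Y)$ mean that $|X|$ is at most $Y$ times a constant depending only on $z$. For subsets of a multiplicative abelian group, $A^{(r)}$ is the set of products of $r$ elements of $A$, and $A/B$ is the set of quotients. When $A$ is finite, $|A^{(r)}|$ is non-decreasing in $r$. Products, quotients and integer powers of vectors are taken coordinatewise. We also write $\vec{x}^{\vec{v}} = x_1^{v_1}\cdots x_n^{v_n}$ and $\ip{\vec{x}}{\vec{y}} = \sum_i x_i y_i$. Logarithms are natural.

\section{Properties of non-degenerate polynomials}

Write $F = \sum_{\vec{v} \in \I} c_{\vec{v}} \vec{x}^{\vec{v}}$, where every $c_{\vec{v}}$ is non-zero. If $F$ is non-degenerate, then its monomials almost determine the point at which they are evaluated; compare \cite[Proposition 2.1 and Lemma 4.2]{Mu2024}.

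\begin{lemma} \label{mon}
Let $F \in \C[x_1,\dots,x_n]$ be non-degenerate of degree $d$, and let $t_{\vec{v}} \in \C$ for $\vec{v} \in \I$. Then at most $d^{n^2}$ points $\vec{b} \in (\C^{\times})^n$ satisfy $\vec{b}^{\vec{v}} = t_{\vec{v}}$ for all $\vec{v} \in \I$.
\end{lemma}

\begin{proof}
Suppose that $\I$ does not span $\Q^n$. After permuting the variables, there are $\beta_i \in \Q$ such that $v_n = \sum_{i<n} \beta_i v_i$ for all $\vec{v} \in \I$. Then $F(\vec{x}) = F(x_1 x_n^{\beta_1}, \dots, x_{n-1}x_n^{\beta_{n-1}}, 1)$, so $F$ is degenerate.

Hence $\I$ contains $n$ independent vectors. Their determinant has absolute value $\Delta \leq d^n$, and $\Delta$ times any standard basis vector is an integer combination of them. So the numbers $t_{\vec{v}}$ determine each $b_i^{\Delta}$, which leaves at most $\Delta^n$ choices of $\vec{b}$.
\end{proof}

\section{Preparatory lemmata}

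We quote two combinatorial facts. The first is the Pl\"{u}nnecke--Ruzsa inequality, of which \cite{Pe2012} gives a short proof, and the second is the Schwartz--Zippel lemma \cite{Sc1980}.

\begin{lemma} \label{pr}
If $A \subseteq \C^{\times}$ is finite and $|A\cdot A| \leq K|A|$, then $|A^{(r)}/A^{(r)}| \leq K^{2r}|A|$ for all $r \in \N$.
\end{lemma}

\begin{lemma} \label{sz}
If $A \subseteq \C$ is finite, then a non-zero polynomial in $n$ variables of degree at most $d$ has at most $d|A|^{n-1}$ zeros in $A^n$.
\end{lemma}

We also need the definition of the Weil height; see \cite[Chapter 1]{BG2006}. Let $L$ be a number field. For each place $\nu$ of $L$, let $|\cdot|_{\nu}$ be the absolute value extending the ordinary or a $p$-adic absolute value on $\Q$, and give $\nu$ the weight $\omega_{\nu} = [L_{\nu}:\Q_{\nu}]/[L:\Q]$. The weights of the archimedean places add up to $1$, and the product formula states that
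\[ \sum_{\nu} \omega_{\nu} \log |\alpha|_{\nu} = 0 \qquad (\alpha \in L^{\times}). \]
The height of $\alpha \in L$ is $h(\alpha) = \sum_{\nu} \omega_{\nu} \log \max(1,|\alpha|_{\nu})$. The triangle inequality and the product formula give, for $\alpha, \beta, \alpha_i \in L^{\times}$ and $e \in \mathbb{Z}$,
\begin{equation} \label{ht}
h(\alpha\beta) \leq h(\alpha) + h(\beta), \qquad h(\pm\alpha^e) = |e|\,h(\alpha), \qquad h\Big(\sum_{i=1}^N \alpha_i\Big) \leq \sum_{i=1}^N h(\alpha_i) + \log N.
\end{equation}
For $\vec{x} \in (L^{\times})^l$ we put $\n{\vec{x}} = h(x_1) + \dots + h(x_l)$, so that $\n{\vec{x}\vec{y}} \leq \n{\vec{x}} + \n{\vec{y}}$ and $\n{\vec{x}^e} = |e|\,\n{\vec{x}}$. No constant below depends on $L$.

\section{Estimates for linear equations in sets with few products}

The next lemma replaces both the inverse theorem and the subspace theorem.

\begin{lemma} \label{lin}
For all $l \in \N$ and $\delta>0$ there is $r = r(l,\delta) \in \N$ with the following property. Given a finite, non-empty set $B \subseteq \C^{\times}$ and $\vec{c} \in \C^l$, there is a set $\Lambda \subseteq \C^{\times}$ with
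\[ |\Lambda| \ll_{l,\delta} |B^{(r)}|^{\delta} \]
such that every solution $\vec{x} \in B^l$ of $\ip{\vec{c}}{\vec{x}} = 1$ has a coordinate in $\Lambda$.
\end{lemma}

Its proof uses three auxiliary lemmata, in which $L$ is any number field. The first covers a set with few products by a few balls, each of which is small compared with the height of its centre.

\begin{lemma} \label{net}
For all $\eta>0$ and $m \in \N$ there is $r = r(\eta,m) \in \N$ with the following property. Every finite, non-empty $Y \subseteq (L^{\times})^l$ has a subset $T$ with $|T| \leq 2m|Y^{(r)}|^{1/m}$ such that each $\vec{z} \in Y$ satisfies
\[ \n{\vec{z}/\vec{y}} \leq \eta (1 + \n{\vec{y}}) \quad \text{for some } \vec{y} \in T. \]
\end{lemma}

\begin{proof}
Let $T \subseteq Y$ be maximal subject to the condition that
\begin{equation} \label{sep}
\n{\vec{y}/\vec{y}'} > \eta \big(1 + \min(\n{\vec{y}}, \n{\vec{y}'})\big) \quad \text{for all distinct } \vec{y}, \vec{y}' \in T.
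\end{equation}
Maximality gives the covering property, so it remains to bound $|T|$. We may assume that $|T| \geq m$. Put $q = 1 + \lceil 2/\eta \rceil$ and $r = 1 + q + \dots + q^{m-1}$. List $T$ in non-decreasing order of $\n{\cdot}$, and let $T_1,\dots,T_m$ be consecutive blocks of $\lfloor |T|/m \rfloor$ elements each. We claim that the products
\[ \vec{y}_1 \vec{y}_2^{q} \cdots \vec{y}_m^{q^{m-1}} \in Y^{(r)} \qquad (\vec{y}_i \in T_i) \]
are distinct. Suppose that two different tuples $(\vec{y}_i)$ and $(\vec{y}'_i)$ give the same product. Let $j$ be the last index at which they differ, and put $H = \min(\n{\vec{y}_j}, \n{\vec{y}'_j})$. Since $\n{\vec{y}_i}, \n{\vec{y}'_i} \leq H$ for $i<j$, we get
\[ q^{j-1} \n{\vec{y}_j/\vec{y}'_j} \leq \sum_{i<j} q^{i-1} \n{\vec{y}'_i/\vec{y}_i} \leq \frac{2H q^{j-1}}{q-1} \leq q^{j-1} \eta H, \]
contrary to \eqref{sep}. Thus $\lfloor |T|/m \rfloor^m \leq |Y^{(r)}|$, and the bound follows.
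\end{proof}

The second lemma says that cancellation among numbers of very small height can only come from roots of unity.

\begin{lemma} \label{frob}
Let $N \in \N$ and $Q = (2N)!$. Suppose that $\vec{z} \in (L^{\times})^N$ satisfies
\[ z_1 + \dots + z_N = 0 \quad \text{and} \quad \n{\vec{z}} \leq 1/(2NQ). \]
If $I \subseteq \{1,\dots,N\}$ and $\sum_{i \in I} z_i \neq 0$, then $z_i^Q = z_j^Q$ for some $i \in I$ and $j \notin I$.
\end{lemma}

\begin{proof}
Put $s_e = z_1^e + \dots + z_N^e$. We show by induction that $s_e = 0$ for all $1 \leq e \leq NQ$ coprime to $Q$. The case $e=1$ is given. If $e>1$, then $e$ has a prime factor $p > 2N$, and $s_{e/p} = 0$. By the multinomial theorem,
\[ s_e = s_e - (s_{e/p})^p = p\, g(\vec{z}), \]
where $g$ is a form of degree $e$ with integer coefficients. Write $M_{\nu} = \prod_i \max(1,|z_i|_{\nu})$. Then $|s_e|_{\nu} \leq |p|_{\nu} M_{\nu}^e$ at the finite places, while trivially $|s_e|_{\nu} \leq N M_{\nu}^e$ at the archimedean ones. If $s_e$ were non-zero, the product formula would give
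\[ 0 \leq -\log p + \log N + e \n{\vec{z}} < -\log 2 + 1/2 < 0. \]
This completes the induction.

Taking $e = 1, 1+Q, \dots, 1+(N-1)Q$, we find that $\sum_i z_i f(z_i^Q) = 0$ for every polynomial $f$ of degree less than $N$. If the conclusion failed, Lagrange interpolation would give such an $f$ with $f(z_i^Q) = 1$ for $i \in I$ and $f(z_j^Q) = 0$ for $j \notin I$. This would force $\sum_{i \in I} z_i = 0$.
\end{proof}

The third lemma describes the solutions in a single ball.

\begin{lemma} \label{ball}
For each $l \in \N$ there is $\eta = \eta(l)>0$ such that, for every $\vec{y} \in (L^{\times})^l$, the set
\[ U(\vec{y}) = \{ \vec{u} \in (L^{\times})^l : \ip{\vec{y}}{\vec{u}} = 1, \ \n{\vec{u}} \leq \eta(1+\n{\vec{y}}) \} \]
has at least one of the following properties.
\begin{enumerate}
\item[(i)] It lies in a proper linear subspace of $L^l$.
\item[(ii)] Each of its elements has a coordinate in a fixed set of $O_l(1)$ non-zero numbers.
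\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho = \eta(1+\n{\vec{y}})$. If (i) fails, then there is an invertible $l \times l$ matrix whose rows lie in $U(\vec{y})$. Fix one, let $D \neq 0$ be its determinant, and let $D_i$ be the determinant obtained on replacing its $i$th column by a column of ones. Cramer's rule gives $y_i = D_i/D$.

Each of $D, D_1,\dots,D_l$ expands into $l!$ non-zero terms of height at most $l\rho$. By \eqref{ht}, there is therefore a constant $C_l$ such that $1 + \n{\vec{y}} \leq C_l(1+\rho)$, that is, $\rho \leq C_l \eta (1+\rho)$. Provided that $\eta \leq 1/(2C_l)$, it follows that $\rho \leq 2C_l\eta$.

Now let $\vec{u}$ be any element of $U(\vec{y})$, so that
\[ D_1 u_1 + \dots + D_l u_l - D = 0. \]
On expanding the determinants, this becomes a vanishing sum of $N = (l+1)!$ non-zero terms, each of height at most $(l+1)\rho \leq 2(l+1)C_l\eta$. If $\eta$ is small enough in terms of $l$, then Lemma \ref{frob} applies, with $I$ indexing the terms that come from $-D$. Since $Q = (2N)!$ is even, it yields an index $i$, a term $\tau$ of $D$ and a term $\tau'$ of $D_i$ such that $u_i^Q = (\tau/\tau')^Q$. The determinants do not depend on $\vec{u}$, so $u_i$ belongs to a fixed set of at most $l(l!)^2 Q$ non-zero numbers.
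\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
We first pass to a number field. Let $R \subseteq \C$ be the $\Q$-algebra generated by the $c_i$, the elements of $B$, their inverses, and the inverses of their non-zero differences. The quotient of $R$ by a maximal ideal is a number field $L$, by the Nullstellensatz. The quotient map $\varphi$ sends $B$ injectively into $L^{\times}$, takes solutions to solutions, and satisfies $|\varphi(B)^{(r)}| \leq |B^{(r)}|$. If a set $\Lambda'$ works for $\varphi(B)$ and $\varphi(\vec{c})$, then $B \cap \varphi^{-1}(\Lambda')$ works for $B$ and $\vec{c}$. So we may assume that $B \subseteq L^{\times}$ and $\vec{c} \in L^l$, with $L \subseteq \C$ a number field.

We use induction on $l$. For $l=1$ there is at most one solution. Let $l \geq 2$. We may assume that a solution exists, and that every $c_i$ is non-zero, since otherwise the inductive hypothesis applies directly. Take $\eta$ from Lemma \ref{ball}, and apply Lemma \ref{net} with $m = \lceil 2l/\delta \rceil$ to
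\[ Y = \{ \vec{c}\vec{x} : \vec{x} \in B^l, \ \ip{\vec{c}}{\vec{x}} = 1 \}. \]
Let $r$ be the larger of $r(\eta,m)$ from that lemma and $r(l-1,\delta/2)$ from the inductive hypothesis. Since $|Y^{(r)}| \leq |B^{(r)}|^l$, the resulting set $T$ has $|T| \leq 2m|B^{(r)}|^{\delta/2}$. Every solution $\vec{x}$ belongs to one of the sets
\[ S_{\vec{y}} = \{ \vec{x} \in B^l : \vec{c}\vec{x}/\vec{y} \in U(\vec{y}) \} \qquad (\vec{y} \in T), \]
because $\ip{\vec{y}}{\vec{c}\vec{x}/\vec{y}} = \ip{\vec{c}}{\vec{x}}$. It therefore suffices to find, for each $\vec{y} \in T$, a set of $O_{l,\delta}(|B^{(r)}|^{\delta/2})$ non-zero numbers containing a coordinate of every $\vec{x} \in S_{\vec{y}}$.

The map $\vec{x} \mapsto \vec{c}\vec{x}/\vec{y}$ only rescales the coordinates. So in case (ii) of Lemma \ref{ball}, a set of size $O_l(1)$ will do. In case (i), there is a non-zero $\vec{b} \in L^l$ with $\ip{\vec{b}}{\vec{x}} = 0$ on $S_{\vec{y}}$. Choose $j$ with $b_j \neq 0$. Then every $\vec{x} \in S_{\vec{y}}$ satisfies
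\[ \ip{\vec{c} - (c_j/b_j)\vec{b}}{\vec{x}} = 1. \]
This equation does not involve $x_j$, so the inductive hypothesis, with $\delta/2$ in place of $\delta$, supplies the required set.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{fib}}

We show that, away from a few hypersurfaces, $F(\vec{a}) = F(\vec{b})$ can only hold if the terms on one side are a permutation of those on the other.

\begin{proof}[Proof of Theorem \ref{fib}]
Write $F = \sum_{\vec{v} \in \I} c_{\vec{v}} \vec{x}^{\vec{v}}$ as in \S2, and put $s = |\I| \leq (d+1)^n$. Let $A_1 = A \cup \{1\}$ and $B = A_1^{(d)}/A_1^{(d)}$. Since $|A_1 \cdot A_1| \leq 3K|A_1|$, Lemma \ref{pr} gives
\begin{equation} \label{grow}
|B^{(r)}| \leq 2(3K)^{2dr}|A| \qquad (r \in \N).
\end{equation}
If $\vec{a}, \vec{b} \in A^n$ satisfy $F(\vec{a}) = F(\vec{b})$, then for each $\vec{w} \in \I$ we have
\[ \sum_{\vec{v} \in \I} \frac{c_{\vec{v}}}{c_{\vec{w}}} \cdot \frac{\vec{a}^{\vec{v}}}{\vec{b}^{\vec{w}}} \ - \sum_{\vec{v} \in \I \setminus \{\vec{w}\}} \frac{c_{\vec{v}}}{c_{\vec{w}}} \cdot \frac{\vec{b}^{\vec{v}}}{\vec{b}^{\vec{w}}} = 1. \]
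This is a linear equation, with coefficients independent of $\vec{a}$ and $\vec{b}$, in $2s-1$ quotients that lie in $B$. Apply Lemma \ref{lin} to each of these $s$ equations, with $\delta/s$ in place of $\delta$, and let $\Lambda \subseteq \C^{\times}$ be the union of the resulting sets. Then $|\Lambda| \ll_{d,n,\delta} |B^{(r)}|^{\delta/s}$ for some $r \ll_{d,n,\delta} 1$. Moreover, whenever $F(\vec{a}) = F(\vec{b})$ and $\vec{w} \in \I$,
\begin{equation} \label{alt}
\vec{a}^{\vec{v}}/\vec{b}^{\vec{w}} \in \Lambda \ \text{ for some } \vec{v} \in \I, \quad \text{or} \quad \vec{b}^{\vec{v}}/\vec{b}^{\vec{w}} \in \Lambda \ \text{ for some } \vec{v} \in \I \setminus \{\vec{w}\}.
\end{equation}

Let $\mathcal{P}$ consist of the binomials $\vec{x}^{\vec{v}} - \lambda \vec{x}^{\vec{w}}$, with distinct $\vec{v}, \vec{w} \in \I$ and $\lambda \in \Lambda$, together with all the non-zero polynomials of the form
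\begin{equation} \label{aux}
F(\vec{x}) - \sum_{\vec{w} \in \I} c_{\vec{w}} \lambda_{\vec{w}}^{-1} \vec{x}^{\pi(\vec{w})},
\end{equation}
where $\pi : \I \to \I$ is any map and each $\lambda_{\vec{w}}$ lies in $\Lambda$. Let $\G$ be the set of points of $A^n$ at which no member of $\mathcal{P}$ vanishes. We have $|\mathcal{P}| \leq s^2|\Lambda| + s^s|\Lambda|^s \ll_{d,n,\delta} |B^{(r)}|^{\delta}$, so Lemma \ref{sz} and \eqref{grow} give
\[ |A^n \setminus \G| \leq d\,|\mathcal{P}|\,|A|^{n-1} \leq (2K)^{O_{d,n,\delta}(1)} |A|^{n-1+\delta}. \]

Suppose now that $\vec{a}, \vec{b} \in \G$ and $F(\vec{a}) = F(\vec{b})$. No binomial in $\mathcal{P}$ vanishes at $\vec{b}$, so the first alternative in \eqref{alt} holds for every $\vec{w} \in \I$. That is, $\vec{b}^{\vec{w}} = \lambda_{\vec{w}}^{-1} \vec{a}^{\pi(\vec{w})}$ for some $\pi(\vec{w}) \in \I$ and $\lambda_{\vec{w}} \in \Lambda$. The corresponding polynomial \eqref{aux} takes the value $F(\vec{a}) - F(\vec{b}) = 0$ at $\vec{a} \in \G$, so it must be the zero polynomial. Comparing coefficients, we see that $\pi$ is onto, hence a permutation, and that $c_{\vec{w}} \lambda_{\vec{w}}^{-1} = c_{\pi(\vec{w})}$. Therefore
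\[ c_{\vec{w}} \vec{b}^{\vec{w}} = c_{\pi(\vec{w})} \vec{a}^{\pi(\vec{w})} \qquad (\vec{w} \in \I). \]
Given $\vec{a}$ and $\pi$, Lemma \ref{mon} leaves at most $d^{n^2}$ choices of $\vec{b}$. So $F$ takes each value at most $s!\, d^{n^2}$ times on $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $K \geq 1$, and let $C_0 \geq 1$ be large in terms of $d$ and $n$. If $|A| < (2K)^{C_0}$, then $|F(A,\dots,A)| \geq 1 > |A|^n/(2K)^{nC_0}$.

Otherwise, the set $A' = A \setminus \{0\}$ satisfies $|A'| \geq |A|/2$ and $|A' \cdot A'| \leq 2K|A'|$. Apply Theorem \ref{fib} to $A'$ with $\delta = 1/2$. The exceptional set has at most $(4K)^{O_{d,n}(1)}|A'|^{n-1/2}$ elements, which is at most $|A'|^n/2$ once $C_0$ is large enough. Hence
\[ |F(A,\dots,A)| \geq |F(\G)| \gg_{d,n} |\G| \gg_n |A|^n. \]
Since $2K \geq 2$, the theorem follows in both cases for a suitable $C = C(d,n)$.
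\end{proof}

\end{document}
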